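\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic Actions on Definite $4$-Manifolds with Boundary]{Extending Cyclic Group Actions of Large Order over Definite $4$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

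\begin{abstract}
Let $X$ be a smooth definite $4$-manifold with $H_1(X)=0$ bounded by a Seifert fibered homology sphere. We show that for large primes $p$, every smooth extension to $X$ of the free $\bZ/p$ action on the boundary has the intersection form, the rotation numbers and the line bundle weights of a circle action. We then list the possibilities: up to blow-ups there are finitely many, indexed by certain matchings of the singular fibers. As an application, a simply-connected definite $4$-manifold bounded by any homology sphere has periodic diffeomorphisms of only finitely many prime orders, unless it is homeomorphic to a manifold with a smooth circle action.
\end{abstract}

\maketitle

\section{Introduction}

Smooth cyclic actions on closed definite $4$-manifolds are rigid. Using equivariant Yang-Mills moduli spaces, Hambleton-Lee \cite{HL95} and Hambleton-Tanase \cite{HT04} showed that such actions of odd order have the fixed point data of connected sums of linear actions on $\bC P^2$. Baraglia \cite{B26} recently gave a Seiberg-Witten proof for $\bZ/p$ actions which also determines the weights of the equivariant line bundles. Locally linear actions are much more flexible: by Edmonds \cite{E87} they exist on every closed simply-connected $4$-manifold for every prime $p>3$.

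For manifolds with boundary the basic case is that of a Seifert fibered homology sphere $Y$. Its circle action contains a free action of $\bZ/p$ for almost every $p$, and one asks how this action can extend over a $4$-manifold bounded by $Y$. Anvari \cite{An16} proved that for $Y=\Sigma(2,3,5)$ and $p>7$ there is no extension with isolated fixed points over a simply-connected manifold with form $E_8$. He proposed the study of other Brieskorn spheres, especially $\Sigma(2,7,13)$ in a homotopy $K3$ surface. Extensions over contractible and acyclic manifolds were excluded by Anvari-Hambleton \cite{AH16,AH21} and Baraglia-Hekmati \cite{BH24b}, and the last paper also excludes positive definite manifolds for large $p$. For negative definite manifolds extensions do exist, so the problem there is one of classification. In this paper we solve it, at the level of intersection forms and fixed point data, for every $Y$ and all large $p$.

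Let $Y=\Sigma(a_1,\dots,a_n)$, with $n\geq3$ and pairwise coprime $a_j\geq 2$, be oriented as the link of a singularity, and put $A=a_1\cdots a_n$. There are unique integers $b\geq1$ and $0<\beta_j<a_j$ with
\begin{equation}\label{seifert}
b-\sum_j\frac{\beta_j}{a_j}=\frac1A .
\end{equation}
For a prime $p\nmid A$ the subgroup $\pi=\bZ/p\subset S^1$ acts freely on $Y$, and we call this the \emph{standard action}. A \emph{filling} is a compact, connected, oriented smooth $4$-manifold $X$ with $\partial X=Y$ and $H_1(X;\bZ)=0$. The \emph{weights} of a line bundle on $X$ are its isotropy representations over the fixed set, for the lift of the action which is equivariantly trivial over $Y$.

\begin{thmA}
For each $Y$ and $r\geq0$ there is a constant $p_0=p_0(Y,r)$ with the following property. Suppose that $p>p_0$ is prime and that the standard action extends smoothly over a definite filling $X$ with $b_2(X)=r$. Then the circle action on $Y$ extends smoothly over a simply-connected filling $X'$ for which there are
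\begin{enumerate}
\item an isometry $H^2(X;\bZ)\cong H^2(X';\bZ)$, and
\item a bijection between the components of $X^\pi$ and of $(X')^{S^1}$, which preserves dimensions and self-intersections and which preserves, modulo $p$, the rotation numbers and the weights of corresponding line bundles.
\end{enumerate}
If $X$ is simply-connected, it is homeomorphic to $X'$.
\end{thmA}

The manifolds $X'$ can be listed. Let $P$ be the negative definite star-shaped plumbing bounded by $Y$, whose central sphere has square $-b$. An \emph{admissible matching} is a set $M$ of disjoint pairs $\{j,k\}\subset\{1,\dots,n\}$, each satisfying
\[
\frac{\beta_j}{a_j}+\frac{\beta_k}{a_k}>1 .
\]
To each $M$ we associate in Section 6 a negative definite filling $P_M$ with a circle action. It has exactly one fixed sphere, of square $-(b-|M|)$. We have $P_\emptyset=P$ and $b_2(P_M)\leq b_2(P)-2|M|$.

\begin{thmB}
In the situation of Theorem A, the filling $X$ is negative definite, and equivariant blow-ups and blow-downs turn $X'$ into a manifold with the intersection form and fixed point data of $P_M$ for an admissible matching $M$. If $X^\pi$ is finite, then $|M|=b-1$. Conversely, if there is an admissible matching with $b-1$ pairs, then for all large $p$ the standard action extends with isolated fixed points over some negative definite filling.
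\end{thmB}

Chen \cite{Ch11} asked whether a smooth $4$-manifold without circle actions satisfies a Hurwitz-type bound on the prime orders of its periodic diffeomorphisms. For definite unimodular forms we obtain such a bound, with circle actions considered up to homeomorphism.

\begin{corC}
Let $X$ be a compact, simply-connected, smooth definite $4$-manifold whose boundary is an integral homology sphere. If $X$ admits non-trivial smooth $\bZ/p$ actions for infinitely many primes $p$, then $X$ is homeomorphic to a manifold with a non-trivial smooth circle action.
\end{corC}

\begin{corD}
In the situation of Theorem A, suppose that $b_2(X)\geq b_2(P)$ and that $H_2(X)$ has no class of square $-1$. Then $X$ has the intersection form of $P$, and the action has the fixed point data of the plumbing. In particular it fixes a sphere.
\end{corD}

For $\Sigma(2,3,5)$ this recovers Anvari's theorem for large $p$. For $\Sigma(2,7,13)$ the plumbing has the even form $\Gamma_{16}$. So for large $p$ the standard action extends over no filling with form $E_8\oplus E_8$, and an extension over a filling with form $\Gamma_{16}$ fixes one $(-2)$-sphere and fifteen points. In particular, an action of large prime order with isolated fixed points on a homotopy $K3$ surface cannot split off a definite piece of rank $16$ along $\Sigma(2,7,13)$.

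\begin{remark}
The constant $p_0$ depends on $b_2(X)$, and we do not estimate it. The results say nothing about small primes or indefinite fillings. We also do not claim that the given action extends to a circle action on $X$ itself.
\end{remark}

The proof has two steps. Seiberg-Witten theory bounds, independently of $p$, the number of characters occurring in the equivariant index of a Dirac operator. Dirichlet's approximation theorem then turns the fixed point formulas into identities of rational functions, and we recover a circle action from the cancellation of their poles. The use of Dirichlet's theorem is the rectification principle of additive number theory \cite{BLR98}. For actual circle actions, pole arguments go back to Atiyah-Hirzebruch \cite{AHi70}, the comparison of tangential weights with line bundle weights goes back to Petrie \cite{Pe72}, and the congruences we arrive at are those of Goresky-Kottwitz-MacPherson \cite{GKM98}. Here these ideas are used in the reverse direction, to construct the action.

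\section{Rotation Numbers and Equivariant Plumbing}

At an isolated fixed point we write the oriented tangent representation as $\bC^2(v,w)$. The rotation numbers $(v,w)$ are defined up to order and a common sign. An oriented fixed sphere $F$ has a normal rotation number $c$ and a self-intersection $m$, and we write $H^*(F)=\bZ[\eta]/(\eta^2)$.

Suppose we are given a collection of points and spheres whose rotation numbers are non-zero integers. Put $e_F=vw$ for a point and $e_F=c+m\eta$ for a sphere, and define
\begin{equation}\label{pairing}
V=\bigoplus_F H^*(F;\bQ),\qquad \langle x,y\rangle=\sum_F\int_F\frac{xy}{e_F}.
\end{equation}
We write $V_\bZ=\bigoplus_F H^*(F;\bZ)$, denote the unit by $\one$, and let $x_F\in\bQ$ be the degree zero part of $x$ on $F$. A point is \emph{positive} or \emph{negative} according to the sign of $vw$. A sphere with $c=1$ contributes a unimodular plane of signature $(1,1)$ to $V_\bZ$.

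An \emph{edge of weight} $w>1$ joins two points with rotation numbers
\begin{equation}\label{edge}
(w,v)\quad\text{and}\quad(-w,v'),\qquad v\equiv v' \pmod w .
\end{equation}
For a circle action, this is the relation between the poles of an invariant sphere with isotropy $\bZ/w$. The self-intersection of that sphere is $(v-v')/w$.

A \emph{negative chain} is a sequence of points $(w_{i-1},-w_i)$, $1\leq i\leq s$, where the $w_i$ are positive, consecutive ones are coprime, and $w_{i-1}+w_{i+1}=k_iw_i$ with $k_i\in\bZ$. Choose $y_0,y_1$ with $y_1w_0-y_0w_1=1$, and continue by the same recursion. Then
\[
\frac{y_i}{w_i}-\frac{y_{i-1}}{w_{i-1}}=\frac1{w_{i-1}w_i},
\]
so the fractions $y_i/w_i$ form an increasing path in the Farey graph. The path is unique up to integer translation, and reversing the chain reflects it. The chain contributes $-(y_s/w_s-y_0/w_0)$ to $\langle\one,\one\rangle$. Since $y_sw_{s-1}\equiv1 \pmod{w_s}$, the last vertex is determined modulo $\bZ$ by $w_s$ and the residue of $w_{s-1}$.

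The circle action on $Y$ extends over $P$ by equivariant plumbing \cite{Or72}. The central sphere $F_0$ is fixed, with $c=1$ and $m=-b$. The $j$-th leg has as many isolated fixed points as it has spheres. These points form a negative chain with $w_0=1$ and $w_s=a_j$, whose path runs from $0$ to $\beta_j/a_j$. We write its last point as $(a_j,v_j)$; the residue of $v_j$ modulo $a_j$ is the slice representation of the $j$-th singular fiber of $Y$. By \eqref{seifert}, the fixed set of $P$ has $\langle\one,\one\rangle=1/A$.

From now on $X$ is as in Theorem A, with $p>A$ and $p>r+1$. A quantity is called \emph{bounded} if it has a bound depending only on $Y$ and $r$. We form the closed $\pi$-manifold
\[
Z=X\cup_Y(-P),
\]
and orient $F_0$ so that its normal rotation number in $Z$ is $1$. Since $p>r+1$, the action on $Z$ is homologically trivial, and hence $\chi(Z^\pi)=\chi(Z)$. By Smith's inequality, the total mod $p$ Betti number of $Z^\pi$ is at most that of $Z$, which is $\chi(Z)$. So $Z^\pi$ consists of points and spheres.

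\section{Equivariant Dirac Indices}

Since $H_1(Z)=0$ and $\pi$ is cyclic, the action lifts to every line bundle and every spin$^c$ structure $\fs$ on $Z$, uniquely up to a character. Let $\Ind(Z,\fs)\in R(\pi)$ be the equivariant index of the Dirac operator. The next proposition is the only use of gauge theory in the proof of Theorem A.

\begin{prop}\label{bounded}
The number of characters of $\pi$ occurring in $\Ind(Z,\fs)$ has a bound depending only on $Y$, $r$, $\fs|_P$ and $c_1(\fs|_X)^2$.
\end{prop}

We use Manolescu's relative Bauer-Furuta map \cite{Ma03}, in the equivariant form of Baraglia-Hekmati \cite{BH24a}. Fix a circle-invariant metric on $Y$. Extend it to a $\pi$-invariant metric on $X$ which is a product near the boundary, and let $\Ind(X,\fs)\in R(\pi)$ be the Atiyah-Patodi-Singer index. In the following statement every representation is the sum of a real part, on which the gauge group $U(1)$ acts trivially, and a spinor part, on which it acts by scalars.

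\begin{thm}[\cite{Ma03,BH24a}]\label{BF}
Let $W$ be the sum of the eigenspaces of the linearized Seiberg-Witten flow on $Y$ with eigenvalues in $(-\lambda,\lambda]$, where $\lambda$ is large and depends only on the metric of $Y$. Let $W_-\subset W$ be the non-positive part, and let $I$ be the equivariant Conley index of the approximate flow on $W$. If $X$ is negative definite, there are representations $U,U'$ of $U(1)\times\pi$ with
\[
U'-U=W_-+\Ind(X,\fs),
\]
and an equivariant map $S^{U'}\to S^U\wedge I$ which is a $\pi$-homotopy equivalence on the $U(1)$-fixed sets.
\end{thm}

The map is first constructed with a larger cut-off, which depends on $X$. Raising the cut-off suspends $I$ by the new negative eigenspaces, and we have absorbed these into $U$. Thus $\dim W$ is independent of both $X$ and $p$.

\begin{proof}[Proof of Proposition \ref{bounded}]
Reversing all orientations if necessary, we may assume that $X$ is negative definite. Let $k_\psi$ be the multiplicity of a character $\psi$ in $\Ind(X,\fs)$. In Theorem \ref{BF}, take the fixed points of the subgroup $\{(\psi(g)^{-1},g)\}$. This gives a $U(1)$-map
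\[
S^{\bR^{d'}\oplus\bC^{u'}}\longrightarrow J=S^{\bR^{d}\oplus\bC^{u}}\wedge I_\psi
\]
which is a homotopy equivalence on fixed sets. Here $d'\geq d$ and $k_\psi\leq u'-u$, and $I_\psi$ is a Conley index in a subspace of $W$.

Consider the generator of the reduced Borel cohomology of the fixed sphere $S^{d'}$ in degree $d'+2i$. It extends over the source only if $i\geq u'$. Since $U(1)$ acts freely off the fixed set of $J$, it extends over $J$ whenever $d'+2i>\dim J$. Hence $k_\psi\leq\dim W+1$.

Suppose that $\psi$ does not occur in the spinor part of $W$. Then $U(1)$ acts trivially on $I_\psi$, so $J$ is the suspension of its fixed set by $\bC^u$. The generator now extends over $J$ for $i=u$, and therefore $k_\psi\leq0$.

It follows that the positive multiplicities add up to at most $(\dim W)(\dim W+1)$. The sum of all the multiplicities is $(c_1(\fs|_X)^2-\sigma(X))/8$ plus a constant depending on $Y$. So $\sum|k_\psi|$ has a bound of the required kind.

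On $-P$ we use a fixed circle-invariant metric and connection, for which the dimensions of the kernel and cokernel do not depend on $p$. Finally, $\Ind(Z,\fs)$ is the sum of the indices on the two pieces, up to the kernel of the Dirac operator of $Y$ \cite{APS75}.
\end{proof}

\section{Integral Rotation Numbers}

There are finitely many definite unimodular forms of rank $r$. For each of them we fix in advance a basis $L_1,\dots,L_N$ of $H^2(Z)=H^2(X)\oplus H^2(P)$ and a characteristic vector $c_1(\fs_0)$. Let $\cS$ be the set of spin$^c$ structures
\[
\fs_0\otimes L_1^{n_1}\otimes\cdots\otimes L_N^{n_N},\qquad 0\leq n_i\leq2\chi(Z).
\]
We lift the action to each line bundle so that its weight over $F_0$ is zero. Let $l_{i,F}\in\bZ/p$ be the weight of $L_i$ over a fixed component $F$, and for $l=\sum n_iL_i$ put $l_F=\sum n_il_{i,F}$. As $p$ is odd, the lift to the determinant line $\kappa=c_1(\fs)$ determines a lift to $\fs$. For $1\neq z\in\pi$, the fixed point theorem \cite{AS68} gives
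\begin{equation}\label{lefschetz}
\Ind(Z,\fs)(z^2)=\sum_F\int_F\frac{z^{\kappa_F}\,e^{(\kappa\cdot F)\eta/2}}{D_F}.
\end{equation}
Here $D_F=(z^v-z^{-v})(z^w-z^{-w})$ and $\eta=0$ for a point, and $D_F=z^ce^{m\eta/2}-z^{-c}e^{-m\eta/2}$ for a sphere. There are no undetermined signs, because the lift has odd order.

\begin{lem}\label{lift}
Suppose that $p$ is large in terms of $Y$ and $r$. After multiplication by a suitable integer $q$ prime to $p$, the rotation numbers and the $l_{i,F}$ have integer representatives with the following properties.
\begin{enumerate}
\item For each $\fs\in\cS$, the right side of \eqref{lefschetz} is a Laurent polynomial in a complex variable $z$, whose value at $1$ is the non-equivariant index of $\fs$.
\item On $-P$ the representatives are $q$ times the corresponding integers for the circle action.
\end{enumerate}
\end{lem}

\begin{proof}
List the following residues modulo $p$: the rotation numbers, the $l_{i,F}$, and the exponents of $z$ on the left side of \eqref{lefschetz} for all $\fs\in\cS$. The list contains $1$, and by Proposition \ref{bounded} its length $T$ is bounded. Let $R$ be a positive integer and suppose that $p>R^T$. By Dirichlet's theorem there is a unit $q$ modulo $p$ such that $q$ times each listed residue has a representative of absolute value at most $p/R$. We take these representatives, and in particular $|q|\leq p/R$.

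Substitute $z^q$ for $z$ in \eqref{lefschetz} and clear denominators. The difference of the two sides becomes a Laurent polynomial which vanishes at all $p-1$ primitive $p$-th roots of unity. Its exponents have absolute value at most $R_0p/R$, where $R_0$ is bounded. If $R>4R_0$, this polynomial is zero, which proves (1).

The integers for the circle action on $-P$ are bounded, and we may assume that $R_0$ bounds them. If $w$ is one of them, then $qw$ and the chosen representative are congruent modulo $p$, and both have absolute value less than $p/2$. So they are equal, which proves (2).
\end{proof}

We fix these integers. They define the space $V$ of \eqref{pairing}, which has dimension $\chi(Z)=N+2$. For $l\in H^2(Z)$ let $\hat l\in V_\bZ$ have the components $l_F+(l\cdot F)\eta$.

For $\xi\in V\otimes\bC[z^{\pm1}]$, let $\Phi(\xi)$ be the right side of \eqref{lefschetz} for $\fs_0$, with the extra factor $\xi$ in the integrand. We regard $L_i$ as the element with components $z^{2l_{i,F}}e^{(L_i\cdot F)\eta}$, and we let $\cR$ be the $\bC[z^{\pm1}]$-algebra which the $L_i$ generate. Since $\prod_F(L_i-z^{2l_{i,F}})^2=0$, the monomials used to define $\cS$ span $\cR$. Hence
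\begin{equation}\label{regular}
\Phi(\cR)\subset\bC[z^{\pm1}].
\end{equation}

We shall expand $\Phi$ about a point $z_0$ whose square $\tau$ is a root of unity of order $d$, writing $z=z_0e^{h/2}$. There are three kinds of fixed components.
\begin{itemize}
\item If $d$ divides no rotation number of $F$, its term is regular at $h=0$.
\item If $F$ is a point and $d$ divides exactly one of its rotation numbers, its term in $\Phi(\one)$ has a simple pole.
\item If $d$ divides every rotation number of $F$, we call $F$ \emph{full}. After the substitution of $h\eta$ for $\eta$, its term has the form
\begin{equation}\label{expand}
\varepsilon_F\,h^{-2}\int_F\frac{\xi}{e_F}\,(1+O(h)),\qquad \varepsilon_F\neq0,
\end{equation}
and $L_i$ becomes $\tau^{l_{i,F}}e^{h\hat L_i}$.
\end{itemize}

\begin{lem}\label{form}
We have $\langle\one,\one\rangle=0$, $\langle\one,\hat l\rangle=0$ and $\langle\hat l,\hat l'\rangle=l\cdot l'$. Consequently $\one$ and the $\hat L_i$ span $\one^\perp\subset V$.
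\end{lem}

\begin{proof}
At $z_0=1$ every component is full, with $\varepsilon_F=1$. The coefficient of $h^{-2}$ in $\Phi(\one)$ is $\langle\one,\one\rangle$, and the coefficient of $h^{-1}$ in $\Phi(L_i-1)$ is $\langle\one,\hat L_i\rangle$. Both vanish by \eqref{regular}. The value of $\Phi((L_i-1)(L_j-1))$ at $h=0$ is $\langle\hat L_i,\hat L_j\rangle$. By Lemma \ref{lift} and the index theorem, this value is $L_i\cdot L_j$. The last assertion follows by counting dimensions.
\end{proof}

Say that $F$ and $F'$ lie in the same \emph{$d$-class} if $l_{i,F}\equiv l_{i,F'}\pmod d$ for all $i$. The completion of $\cR$ at $z_0$ is a finite $\bC[[h]]$-algebra, and so it is a product of local rings. Its maximal ideals correspond to the $d$-classes. It therefore contains the indicator function $\one_\cK$ of each $d$-class $\cK$, and \eqref{regular} gives
\begin{equation}\label{classes}
\Phi(\one_\cK\,\xi)\ \text{is regular at $z_0$, for every }\xi\in\cR .
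\end{equation}

\begin{lem}\label{coprime}
If $d$ divides all the rotation numbers of one fixed component, then it divides the rotation numbers of every component and all the $l_{i,F}$.
\end{lem}

\begin{proof}
Let $\cK$ be the $d$-class of the given component, and put $x=\sum\varepsilon_F\one_F\in V\otimes\bC$, where the sum runs over the full components in $\cK$. Then $x\neq0$. The coefficient of $h^{-2}$ in $\Phi(\one_\cK)$ is $\langle x,\one\rangle$.

Next take $\xi=\tau^{-l_{i,F}}L_i-1$ with $F\in\cK$. This factor vanishes at $h=0$ on every point of $\cK$, so it removes the simple poles. By \eqref{expand}, the coefficient of $h^{-1}$ in $\Phi(\one_\cK\xi)$ is $\langle x,\hat L_i\rangle$.

All these coefficients vanish by \eqref{classes}. Lemma \ref{form} then shows that $x$ is a multiple of $\one$. So every component is full and lies in $\cK$. Since $l_{i,F_0}=0$, all the $l_{i,F}$ are divisible by $d$.
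\end{proof}

The rotation number of $F_0$ is $q$. By Lemma \ref{coprime}, the rotation numbers of each component have greatest common divisor $|q|$, and $q$ divides every $l_{i,F}$. We divide all these integers by $q$ and take $z^q$ as the new variable. Lemma \ref{form} and \eqref{classes} remain valid.

The integers now reduce modulo $p$ to the original data, and on $-P$ they are those of the circle action. Each point has coprime rotation numbers, and each sphere can be oriented so that $c=1$.

Let $\delta\in V_\bZ$ be the class $\eta$ on $F_0$. Then $\langle\delta,\one\rangle=1$ and $\langle\delta,\delta\rangle=\langle\delta,\hat l\rangle=0$. Hence
\[
\Lambda=\bZ\one\oplus\bZ\delta\oplus\{\hat l: l\in H^2(Z)\}
\]
is a unimodular sublattice of finite index in $V_\bZ$. Comparing determinants gives
\begin{equation}\label{det}
[V_\bZ:\Lambda]^2=\prod_{\text{points}}|vw| .
\end{equation}

\begin{prop}\label{graph}
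The rotation numbers of absolute value greater than $1$ are paired off by edges as in \eqref{edge}, and
\begin{equation}\label{gkm}
\Lambda=\{x\in V_\bZ : x_F\equiv x_{F'}\!\!\pmod w\ \text{ for every edge $FF'$ of weight $w$}\}.
\end{equation}
Each sphere of the plumbing $-P$ with non-trivial finite isotropy is one of the edges.
\end{prop}

\begin{proof}
For $d>1$ and a $d$-class $\cK$, let $\nu(\cK)$ be the number of points in $\cK$ which have a rotation number divisible by $d$. No component is full, and a single simple pole cannot cancel. So \eqref{classes} gives $\nu(\cK)\neq1$. It follows that
\begin{equation}\label{count}
\nu(\cK)\leq2(|\cK|-1),
\end{equation}
with equality only if $|\cK|=1$ or $|\cK|=\nu(\cK)=2$.

Fix a prime $\ell$, and let $\sum$ denote summation over all $k\geq1$ and all $\ell^k$-classes. For $x\in\Lambda$, the number $x_F$ is constant modulo $\ell^k$ on each $\ell^k$-class. The partitions into $\ell^k$-classes are nested, so these congruences define a sublattice of $V_\bZ$ whose index is $\ell$ to the power $\sum(|\cK|-1)$. The exponent of $\ell$ on the right side of \eqref{det} is $\sum\nu(\cK)$. Therefore
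\[
2\sum(|\cK|-1)\leq\sum\nu(\cK),
\]
and equality holds in \eqref{count} for every $\ell^k$-class. In particular, an $\ell$-class has at most two members.

Now let the point $F$ have a rotation number $\pm w$ with $w>1$, and let $\ell$ be a prime dividing $w$. The $w$-class of $F$ contains a second point $F'$ with a rotation number $w'$ divisible by $w$. The $\ell$-class of $F$ must then be $\{F,F'\}$, so $F'$ is unique. The same argument for $F'$ and $w'$ shows that $w'$ divides a rotation number of $F$. By coprimality this rotation number is $\pm w$, and so $w'=\pm w$. This defines the pairing. The poles of a plumbing sphere with isotropy $\bZ/w$ lie in one $w$-class, so they are paired with each other.

By construction, $\Lambda$ is contained in the right side of \eqref{gkm}. For each prime $\ell$, the pairs whose weight is divisible by $\ell$ are disjoint. So the index of the right side in $V_\bZ$ is the product of the weights of all the pairs. By \eqref{det} this product is $[V_\bZ:\Lambda]$, which proves \eqref{gkm}.

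It remains to check the congruence in \eqref{edge}. Write the paired points as $(w,v)$ and $(-w,v')$. For each prime $\ell$ dividing $w$, \eqref{gkm} shows that $\one_F+\one_{F'}$ lies in $\Lambda\otimes\bZ_{(\ell)}$. Its square $(v'-v)/(wvv')$ therefore lies in $\bZ_{(\ell)}$. Hence $v\equiv v'\pmod w$.
\end{proof}

\section{Proof of Theorem A}

A \emph{diagram} $\Gamma$ for $Y$ consists of points with coprime rotation numbers, spheres with $c=1$ and given self-intersections, edges as in \eqref{edge}, and $n$ \emph{ends}. The $j$-th end is the rotation number $a_j$ of a point $(a_j,v)$ with $v\equiv v_j\pmod{a_j}$. We require that every rotation number of absolute value greater than $1$ belongs to exactly one edge or end, and that $\langle\one,\one\rangle=1/A$.

Let $H(\Gamma)$ be the lattice of integral classes $x$ on the points and spheres of $\Gamma$ such that
\begin{itemize}
\item $x_F\equiv x_{F'}\pmod w$ along each edge of weight $w$,
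\item $x_F\equiv0\pmod{a_j}$ at the $j$-th end, and
\item $\langle x,\one\rangle=0$.
\end{itemize}
A filling with a circle action \emph{realizes} $\Gamma$ if it has these fixed components, if each edge of weight $w$ is an invariant sphere with isotropy $\bZ/w$, and if the $j$-th end is an invariant disk bounded by the $j$-th singular fiber. The next lemma is a version with boundary of Fintushel's construction of circle actions from orbit data \cite{Fi77}.

\begin{lem}\label{realize}
Every diagram for $Y$ is realized by a simply-connected filling.
\end{lem}

\begin{proof}
Take a linear ball for each point and a disk bundle for each sphere. For each edge, join the two exceptional orbits of order $w$ on the boundaries of the balls by a round $1$-handle $(S^1\times_{\bZ/w}D^2)\times[0,1]$. By \eqref{edge} this can be done equivariantly and compatibly with orientations. Connect the resulting components by further round $1$-handles along free orbits, in the pattern of a tree.

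At most two edges meet at a point, so the cycles of edges are disjoint. The fundamental group is now free on these cycles, and each cycle adds one to the genus of the orbit surface of the boundary. For each cycle, choose a simple curve in that surface which runs once around the cycle and avoids the cone points. Attach a round $2$-handle $S^1\times D^2\times[0,1]$ along its preimage.

The resulting manifold is simply-connected. Its boundary is Seifert fibered over $S^2$, with one singular fiber for each end and with the same slice representations as $Y$. The Euler number of a Seifert fibration is invariant under cobordisms without fixed points. Removing neighborhoods of the fixed components therefore shows that the boundary has Euler number $-\langle\one,\one\rangle=-1/A$. So the boundary is equivariantly diffeomorphic to $Y$ \cite{Or72}.
\end{proof}

\begin{lem}\label{lattice}
The part of the graph of Proposition \ref{graph} which lies in $X$ is a diagram $\Gamma$ for $Y$, and $l\mapsto\hat l$ is an isometry $H^2(X)\cong H(\Gamma)$. Likewise, if a filling $X'$ realizes a diagram $\Gamma'$, then the weights of its circle action give an isometry $H^2(X')\cong H(\Gamma')$.
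\end{lem}

\begin{proof}
Apart from those equal to $\pm1$, the only rotation numbers on $-P$ which are not used by plumbing spheres are the last ones on the legs. These belong to the points $(-a_j,v_j)$. The $a_j$ are distinct, so each of these points is joined to a point of $X$, and this gives the ends. The sum $\langle\one,\one\rangle$ is $0$ on $Z$ and $-1/A$ on $-P$, so it is $1/A$ on $X$.

By \eqref{gkm}, $H(\Gamma)$ consists of the elements of $\Lambda$ which vanish on $-P$ and are orthogonal to $\one$. If $x=\alpha\one+\gamma\delta+\hat l$, then $x_{F_0}=\alpha$ and $\langle x,\one\rangle=\gamma$. So $H(\Gamma)$ consists of those $\hat l$ which vanish on $-P$. Such vanishing means that $l$ has degree zero on every plumbing sphere, that is, $l\in H^2(X)$.

For $X'$, define $\Lambda'$ in the same way from the circle action on $X'\cup_Y(-P)$. The localization formula for circle actions gives the identities of Lemma \ref{form}. So $\Lambda'$ is unimodular and satisfies \eqref{det}. The congruences in \eqref{gkm} hold along invariant spheres, and comparison of indices gives equality in \eqref{gkm}. The preceding paragraph now applies to $X'$.
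\end{proof}

\noindent\textbf{Proof of Theorem A:} Choose $p_0\geq\max(A,r+1)$ so large that Lemma \ref{lift} applies. Let $\Gamma$ be the diagram of Lemma \ref{lattice}, and let $X'$ be a simply-connected filling which realizes it. The isometries $H^2(X)\cong H(\Gamma)\cong H^2(X')$ give (1). The integers in $\Gamma$ and in $H(\Gamma)$ reduce modulo $p$ to the rotation numbers and weights of $X$, which gives (2). Finally, two simply-connected smooth $4$-manifolds with the same homology sphere boundary and isometric intersection forms are homeomorphic \cite{Fr82,Bo86}. \qed

\section{Circle Actions on Definite Fillings}

Call a negative chain \emph{reduced} if every $k_i\geq2$. If $k_i=1$, the $i$-th vertex can be deleted from the Farey path, which corresponds to blowing down an invariant $(-1)$-sphere. Between two given rationals there is exactly one reduced increasing path, given by the Hirzebruch-Jung continued fraction. It is therefore the shortest increasing path.

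Let $M$ be an admissible matching. The diagram $\Gamma_M$ consists of
\begin{itemize}
\item one sphere of square $-(b-|M|)$,
\item for each unmatched $j$, the reduced chain from $0$ to $\beta_j/a_j$, and
\item for each $\{j,k\}\in M$, the reduced chain from $1-\beta_j/a_j$ to $\beta_k/a_k$.
\end{itemize}
By \eqref{seifert} and the description of chains in Section 2, this is a diagram for $Y$. Let $P_M$ be a simply-connected filling which realizes it, with $P_\emptyset=P$. The form \eqref{pairing} of $\Gamma_M$ has exactly one positive direction, and $\langle\one,\one\rangle>0$. So $P_M$ is negative definite by Lemma \ref{lattice}.

\begin{lem}\label{rank}
$b_2(P_M)\leq b_2(P)-2|M|$.
\end{lem}

\begin{proof}
The number $b_2(P_M)$ is one more than the number of points of $\Gamma_M$. Let $\{j,k\}\in M$, and put $x=1-\beta_j/a_j$ and $y=\beta_k/a_k$, so that $0<x<y<1$. The $k$-th leg of $P$ is a Farey path from $0$ to $y$, and the reflected $j$-th leg is a path from $x$ to $1$. Farey edges do not cross, so the two paths share a vertex in $[x,y]$. Switching paths at this vertex gives an increasing path from $x$ to $y$ which omits at least one edge of each leg.
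\end{proof}

\noindent\textbf{Proof of Theorem B:} By Lemma \ref{lattice}, the form \eqref{pairing} of the diagram of $X$ is rationally the sum of $H^2(X)$ and the positive line spanned by $\one$.

Suppose that $b^-(X)=0$. Then the diagram consists of positive points only. With its orientation reversed, the component containing the first end is a negative chain. So this component contributes to $\langle\one,\one\rangle$ a positive fraction whose denominator divides $a_1a_k$ for some $k\neq1$. Since $n\geq3$, this fraction exceeds $1/A$. All other contributions are positive, which is a contradiction. Hence $X$ is negative definite.

The diagram therefore has either one sphere or one positive point, and all its other components are negative points. Blowing up a positive point $(v,w)$ with $v>w>0$ replaces it by the negative point $(v,w-v)$ and the positive point $(w,v-w)$. Blowing up $(1,1)$ produces a fixed sphere of square $-1$. So if $X^\pi$ is finite, we first blow up $X'$ until it has a fixed $(-1)$-sphere and only negative points.

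Now consider the chains formed by the negative points. Their interior vertices have denominators greater than $1$, and no Farey edge passes over an integer. A cycle would give a periodic increasing path which avoids the integers, so there are no cycles. For the same reason each path can be translated into $[0,1]$. By comparison with the legs of $P$, a path which finishes at the $k$-th end finishes at $\beta_k/a_k$, and a path which starts at the $j$-th end starts at $1-\beta_j/a_j$. Up to reversal, each path therefore runs
\[
\text{from $0$ to $1$,}\qquad\text{from $0$ to $\beta_k/a_k$,}\qquad\text{or from $1-\beta_j/a_j$ to $\beta_k/a_k$.}
\]
The paths of the third kind define an admissible matching $M$.

Blow down invariant $(-1)$-spheres until every chain is reduced. A path of the first kind becomes a single point $(1,-1)$. An arc of free orbits from this point to the fixed sphere gives an invariant $(-1)$-sphere. Blowing it down removes the point and raises the square of the fixed sphere by one. Once all such points are removed, the condition $\langle\one,\one\rangle=1/A$ shows that the fixed sphere has square $-(b-|M|)$. So we have reached a filling which realizes $\Gamma_M$. By Lemma \ref{lattice} it has the intersection form of $P_M$.

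If $X^\pi$ is finite, the fixed sphere started with square $-1$. Its square can only increase, and it stays negative, so $b-|M|=1$. Conversely, if $|M|=b-1$ we can blow down the fixed sphere of $P_M$. This gives a circle action with isolated fixed points, and $\bZ/p$ has the same fixed set for large $p$. \qed

\medskip
\noindent\textbf{Proof of Corollary C:} If $\partial X=S^3$, then by Donaldson \cite{Do83} and Freedman \cite{Fr82} the manifold $X$ is homeomorphic to a punctured connected sum of complex projective planes, which has a circle action. So assume that $\partial X\neq S^3$. A periodic diffeomorphism of $X$ of odd prime order preserves orientation and acts non-trivially on $\partial X$.

An irreducible homology sphere which is not Seifert fibered is hyperbolic or Haken, and the orders of its periodic diffeomorphisms are bounded \cite{DL09,Ko84}. On a Seifert fibered homology sphere other than $S^3$, every finite action is conjugate to an isometric one \cite{MS86,DL09}. So for large $p$ every $\bZ/p$ action on it is conjugate to the standard free action. If $\partial X$ were reducible, the equivariant sphere theorem \cite{MSY82} would give, for large $p$, an action with a fixed point on a non-trivial prime summand. We have just seen that there is no such action. Hence $\partial X$ is Seifert fibered, the action on it is standard for large $p$, and Theorem A applies. \qed

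\medskip
\noindent\textbf{Proof of Corollary D:} A negative definite unimodular lattice is uniquely the sum of a diagonal lattice and a lattice without vectors of square $-1$. So Theorem B gives $b_2(X)\leq b_2(P_M)$. By Lemma \ref{rank} we get $M=\emptyset$ and $H^2(X)\cong H^2(P)$. In particular $b\geq2$, so $X^\pi$ is not finite, and no blow-up was made in the proof of Theorem B. No blow-down was possible either, since there is no class of square $-1$. Hence the diagram of $X$ is that of $P$. \qed

\begin{ex}
For $\Sigma(2,3,11,17,59)$ we have $\sum1/a_j=1+1/A$, so $\beta_j=a_j-1$ and $b=4$. A matching has at most two pairs. Hence on any given definite filling, every extension of sufficiently large prime order fixes a sphere.
\end{ex}

\begin{ex}
For $\Sigma(7,8,45)$ we have $b=1$, and the legs are $[4,2]$, $[2,3,2]$ and $[12,2,2,2]$. Two blow-downs give an even negative definite filling of rank $8$ (compare \cite{Ta16}), and they leave only isolated fixed points. So the form $E_8$ does admit extensions with isolated fixed points for this boundary, in contrast with the case of $\Sigma(2,3,5)$.
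\end{ex}

\end{document}
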